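\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lipschitz stability of invariant measures of diffusions with Sobolev coefficients, with an application to Stein kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the invariant measure of a non-degenerate diffusion with Sobolev coefficients is Lipschitz stable under $L^2$ perturbations of both the drift and the diffusion matrix. The rate previously known, due to Fathi and Mikulincer, was logarithmic. Our bounds are dimension-free, and they hold in total variation when the Hessian of the potential is bounded from above. Lipschitz stability holds when the weighted Sobolev exponent $r$ exceeds $4$. For $2<r\le 4$ we obtain the H\"older exponent $2-4/r$ up to a logarithm, and this exponent is optimal for the transport distance. We also prove a linear, dimension-free version of the Ledoux--Nourdin--Peccati inequality for moment map Stein kernels.
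\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be invariant measures of two diffusions in $\R^d$,
\begin{equation}\label{eq_sde}
dX_t=a(X_t)\,dt+\sqrt{2\tau(X_t)}\,dB_t,\qquad dY_t=b(Y_t)\,dt+\sqrt{2\sigma(Y_t)}\,d\widetilde B_t .
\end{equation}
We measure the difference between their coefficients by
\[
\delta(x)^2:=|a(x)-b(x)|^2+\big\|\sqrt{\tau(x)}-\sqrt{\sigma(x)}\big\|^2,\qquad \beta:=\|\delta\|_{L^2(\nu)},
\]
and ask how far apart $\mu$ and $\nu$ can be when $\beta$ is small.

When $\sigma=\tau$, Girsanov's theorem is available. Otherwise the laws of the trajectories are in general mutually singular, and one usually drives both equations by the same Brownian motion. This works well for Lipschitz coefficients. For Sobolev coefficients, Fathi and Mikulincer \cite{FM} bounded a squared truncated Wasserstein distance by a multiple of $\ln\ln(1/\beta)/\ln(1/\beta)$. They left open whether the noise allows for a better rate.

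We show that it does. If $\tau$ is bounded from below and its derivative is sufficiently integrable, with an exponent that does not depend on $d$, our main result takes the form
\[
\TV(\mu,\nu)\le C\beta .
\]
The coefficients $a$ and $\tau$ may be discontinuous. The coefficients $b$ and $\sigma$ are merely measurable, and $\sigma$ may be degenerate.

The motivation of \cite{FM} was to bound the distance between two non-Gaussian measures by the difference of their Stein kernels. We obtain such a bound with a linear rate and a dimension-free constant.

\subsection{Background on the logarithmic rate}

The Sobolev regularity of a coefficient is used through the Lusin--Lipschitz inequality $|f(x)-f(y)|\le(g(x)+g(y))|x-y|$, where $g$ is a maximal function of $\nabla f$. If the two equations are driven by the same noise, $Z=X-Y$ then satisfies, roughly,
\[
d|Z|^2\lesssim \big((g(X)+g(Y))^2|Z|^2+\delta(Y)^2\big)\,dt+\text{martingale}.
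\]
The Gronwall factor in this inequality has no finite moment. The method of Crippa and De Lellis \cite{CDL} estimates $\ln|Z|$ instead, and for transport equations the resulting logarithm is unavoidable \cite{Sei}.

With noise, and if only the laws are of interest, there is another option. We add to $X$ the drift $-C(g(X)+g(Y))^2Z$, which keeps $Z$ of size $\beta$. By Girsanov's theorem this changes the law of $X$, in total variation, by at most a multiple of
\[
\E\Big(\int (g(X)+g(Y))^4|Z|^2\,dt\Big)^{1/2}\lesssim\beta\,\|g\|_{L^4}^2 .
\]
This explains both the linear rate and the exponent $4$. It gives a bound in a transport distance. To reach total variation, we insert optimal transport potentials in the two stationary equations, and we find that their Hessians must be small.

\section{Results}

\subsection{Main result}

Matrices carry the Hilbert--Schmidt product and norm. All coefficients are Borel, and $\tau,\sigma$ are symmetric positive semi-definite. The generators of \eqref{eq_sde} are
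\[
\LL f=\langle\tau,\nabla^2f\rangle+\langle a,\nabla f\rangle,\qquad \widetilde\LL f=\langle\sigma,\nabla^2f\rangle+\langle b,\nabla f\rangle .
\]
Invariance means that $\int\LL f\,d\mu=\int\widetilde\LL f\,d\nu=0$ for all $f\in C_c^\infty(\R^d)$. Throughout, $\mu$ and $\nu$ are probability measures with finite second moments, $a,\sqrt\tau\in L^2(\mu)$ and $b,\sqrt\sigma\in L^2(\nu)$.

By the superposition principle \cite[Theorem 2.5]{Tre}, an invariant measure that integrates the coefficients is the common one-time marginal of some weak solution, on any bounded time interval. We do not assume uniqueness of solutions or of invariant measures.

Fix $r>2$ and $p\in(1,\infty]$, and let $q$ be the conjugate exponent of $p$.
\begin{enumerate}[label=H\arabic*.,ref=H\arabic*]
\item\label{H1} (Ellipticity and regularity) We have $\tau\ge\Id$. There is a Borel function $g:\R^d\to[1,\infty]$ such that, whenever $\bar g=\bar g(x,y):=g(x)+g(y)$ is finite,
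\[
\big\|\sqrt{\tau(x)}-\sqrt{\tau(y)}\big\|\le\bar g\,|x-y|,\qquad \langle x-y,a(x)-a(y)\rangle\le\bar g^2|x-y|^2 .
\]
\item\label{H2} (Integrability) The density $h=d\nu/d\mu$ is in $L^p(\mu)$, and $g\in L^{rq}(\mu)$.
\item\label{H3} (Spectral gap) There are $C_H,\kappa>0$ with the following property. For every $T>0$, the first equation in \eqref{eq_sde} has a weak solution on $[0,T]$, with all marginals equal to $\mu$, such that
\[
\big\|\E[F(X_T)\mid\mathcal F_t]\big\|_{L^2}\le C_He^{-\kappa(T-t)}\|F\|_{L^2(\mu)}
\]
for all $t\le T$ and all $F$ with $\int F\,d\mu=0$. Here $(\mathcal F_t)$ is the filtration of $X$.
\end{enumerate}
We write $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and, with infima over all couplings,
\[
\tW_1(\mu,\nu)=\inf_\pi\int\min(|x-y|,1)\,d\pi,\qquad \tW_{2,R}^2(\mu,\nu)=\inf_\pi\int\min(|x-y|^2,R)\,d\pi .
\]

\begin{thm}\label{thm_main}
Assume \ref{H1}, \ref{H2} and \ref{H3}, and let $\beta\le1$. Set
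\[
\Phi_r(\beta)=\beta\quad\text{if }r>4,\qquad \Phi_r(\beta)=\beta^{2-4/r}\ln(2/\beta)\quad\text{if }2<r\le4 .
\]
Then
\[
\tW_1(\mu,\nu)\le C\,\Phi_r(\beta).
\]
If moreover $\mu=e^{-V}dx$ with $V\in C^2$ and $\nabla^2V\le K\Id$, then
\[
\TV(\mu,\nu)\le C\big(1+\sqrt K\big)\,\Phi_r(\beta).
\]
The constant $C$ depends only on $r$, $p$, $\|h\|_{L^p(\mu)}$, $\|g\|_{L^{rq}(\mu)}$, $C_H$ and $\kappa$. It does not depend on $d$ or on an upper bound for $\tau$.
\end{thm}

A linear rate is of course the best possible. The threshold $4$ and the exponent below it are also optimal.

\begin{prop}\label{prop_sharp}
For every $r\in(2,4]$ there is a family of pairs of diffusions on $\R$, with smooth coefficients, $\tau=1$, $b=a$ and $1\le\sigma\le2$, with the following properties. Assumptions \ref{H1}, \ref{H2} and \ref{H3} hold with $p=\infty$ and uniform constants, $\beta\to0$, and $\tW_1(\mu,\nu)\ge c\,\beta^{2-4/r}$ for some $c>0$.
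\end{prop}

In particular, no power rate holds under the sole condition $g\in L^{2q}(\mu)$, which is the integrability used in \cite{FM}.

For Lipschitz coefficients, Assumption \ref{H2} is not needed and the constant is explicit. We denote by $C_P$ the best constant in the Poincar\'e inequality $\Var_\mu(f)\le C_P\int|\nabla f|^2d\mu$.

\begin{thm}\label{thm_lip}
Assume that $\tau\ge\Id$ and that $a$ and $\sqrt\tau$ are $L$-Lipschitz, with $L\ge1$. Assume that $\mu=e^{-V}dx$ with $V\in C^2$, $\nabla^2V\le K\Id$ and $C_P<\infty$, and that $\nu$ has a density. Then, with a universal constant $C$,
\[
\TV(\mu,\nu)\le C\big(L^2+L\sqrt{C_P}+\sqrt K\big)\,\beta .
\]
\end{thm}

Theorem \ref{thm_main} rests on a finite-time argument that applies to whole trajectories. In the next statement, distances are computed on $C([0,T];\R^d)$ with the uniform norm.

\begin{thm}\label{thm_path}
Assume \ref{H1}, and let $T\ge1$ and $2<r\le4$. Let $X,Y$ be any weak solutions of \eqref{eq_sde} on $[0,T]$ with the same initial law, such that $\E\int_0^T(|b|^2+\Tr\sigma)(Y_t)\,dt<\infty$. Set
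\[
\beta_T^2=\E\int_0^T\delta(Y_t)^2dt,\qquad G_T^r=\E\int_0^Tg(X_t)^rdt+\E\int_0^Tg(Y_t)^rdt,
\]
and assume that both are finite. Then, with a universal constant $C$, for every $R>0$,
\[
\tW_{2,R}^2(\Law X,\Law Y)\le C\big(\beta_T^2+R\,G_T^2\,\beta_T^{2-4/r}\big).
\]
Consequently $\tW_1(\Law X,\Law Y)\le C(\beta_T+G_T^2\beta_T^{2-4/r})$, which is linear in $\beta_T$ for $r=4$.
\end{thm}

\begin{rmq}
Some questions remain open. We do not know whether the logarithm in $\Phi_r$ is needed, in particular at $r=4$. The examples of Proposition \ref{prop_sharp} have an irregular drift and no uniform upper bound on $V''$. Better exponents may therefore hold in total variation for fixed $K$, or when only $\tau$ is irregular. Finally, unlike \cite{FM}, we need $\tau$ to be non-degenerate, and we measure $a-b$ in $L^2$ rather than in $L^1$.
\end{rmq}

\subsection{About the assumptions}

The normalization $\tau\ge\Id$ is harmless. If $\tau\ge\lambda\Id$, divide both generators by $\lambda$.

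The two inequalities in \ref{H1} follow from the Lusin--Lipschitz assumption of \cite{FM}. For log-concave $\mu$ and $k\ge2$, every $f\in W^{1,k}(\mu)$ satisfies $|f(x)-f(y)|\le(g(x)+g(y))|x-y|$ outside a null set, with $\|g\|_{L^k(\mu)}\le C_k\|\nabla f\|_{L^k(\mu)}$; see \cite{ABT} and \cite[Proposition 2.3]{FM}. We put $g=\infty$ on the null set. In that case the regularity needed for the linear rate is
\[
\sqrt\tau\in W^{1,rq}(\mu)\quad\text{and}\quad a\in W^{1,rq/2}(\mu)\qquad\text{for some }r>4 .
\]
When $d>rq$ this does not imply continuity, or even vanishing mean oscillation.

Assumption \ref{H3} requires no reversibility. It follows from a Poincar\'e inequality, as we check in the appendix.

\begin{lem}\label{lem_gap}
Suppose that $\tau\ge\Id$ and $\mu=e^{-V}dx$, with $V\in C^2$, $\nabla V\in L^2(\mu)$ and $C_P<\infty$. Then \ref{H3} holds with $C_H=1$ and $\kappa=1/C_P$.
\end{lem}

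If $\nabla^2V\le K\Id$, an integration by parts with a cutoff gives $\int|\nabla V|^2d\mu\le Kd$, so the condition on $\nabla V$ holds. For isotropic log-concave measures, $C_P$ is now known to be bounded by a universal constant \cite{BKL}.

\subsection{Related works}

The Crippa--De Lellis method was brought to stochastic equations by Champagnat and Jabin \cite{CJ} and by Li and Luo \cite{LL}, and then to invariant measures in \cite{FM}. These works allow degenerate noise, and the rates that the method produces are logarithmic.

Better rates are known under stronger regularity. For Lipschitz coefficients, a linear bound in $W_2$ follows from exponential convergence in $W_2$ \cite[Theorem 2.2]{FM}. For derivatives integrable to a power larger than $d$, see \cite{GL}; for the critical space $W^{1,d}$, see \cite{Kry}. The total variation and entropy estimates of \cite{BRS16,BRS18} involve derivatives of the difference of the diffusion matrices, and those of \cite{RW} involve uniform norms. We are not aware of an earlier dimension-free total variation bound in terms of $\beta$ alone for a variable matrix $\tau$, even a smooth one.

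Several of our tools are borrowed. Adding a control and paying for it through Girsanov's theorem is the generalized coupling method of Hairer, Mattingly and Scheutzow \cite{HMS} and of Kulik and Scheutzow \cite{KS}. Here the strength of the control follows the weight $g$, and the cost is computed in $L^s$ with $s<2$ rather than in entropy. Generators were tested against transport potentials in \cite{BGG,AJK}, and the use of the Monge--Amp\`ere equation with a pointwise bound on $\ln\det$ goes back to \cite{Cor}. The nonlinear change of potential in Section \ref{sec_tv} is a form of Bernstein's classical method for gradient bounds.

\subsection{An application to Stein kernels}

A matrix field $\sigma$ is a Stein kernel for $\nu$ if
\[
\int\langle x,\nabla f\rangle\,d\nu=\int\langle\sigma,\nabla^2f\rangle\,d\nu\qquad\text{for all }f\in C_c^\infty(\R^d).
\]
For positive semi-definite $\sigma$, this says that $\nu$ is invariant for \eqref{eq_sde} with $b(x)=-x$. Ledoux, Nourdin and Peccati \cite{LNP} proved that the $W_2$ distance from $\nu$ to the standard Gaussian is at most $\|\sigma-\Id\|_{L^2(\nu)}$. Theorem \ref{thm_main} gives a linear bound for a non-Gaussian target with any Stein kernel that satisfies its assumptions.

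There is also a canonical choice of kernel. A centered log-concave density $\mu$ has a moment map, that is, a convex function $\varphi$ whose gradient pushes $e^{-\varphi}dx$ forward to $\mu$ \cite{CK}. Fathi \cite{Fat} showed that
\[
\tau_\mu:=\nabla^2\varphi\circ(\nabla\varphi)^{-1}
\]
is a Stein kernel for $\mu$. For this kernel the Monge--Amp\`ere equation can replace \ref{H1}. Testing against transport potentials then gives the following result directly.

\begin{thm}\label{thm_stein}
Let $\mu=e^{-V}dx$ be centered, with $V\in C^2$ and $\alpha\Id\le\nabla^2V\le\alpha^{-1}\Id$ for some $\alpha\in(0,1]$. Let $\nu$ have a density, a finite second moment and a positive semi-definite Stein kernel $\sigma$. Then
\[
W_2(\mu,\nu)\le2\alpha^{-3/2}\big\|\sqrt\sigma-\sqrt{\tau_\mu}\big\|_{L^2(\nu)}\le2\alpha^{-2}\|\sigma-\tau_\mu\|_{L^2(\nu)} .
\]
\end{thm}

For the same class of measures $\mu$, the general bound in \cite[Theorem 2.5]{FM} has a logarithmic rate and contains the factors $d^3$ and $\|d\nu/d\mu\|_\infty$.

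\section{Proofs of stability bounds}

Each proof has two parts. A controlled coupling first bounds $\tW_{2,R}$ for all $R>0$. The following lemma, proved in Section \ref{sec_tv}, then converts the bound at a small scale $R$ into a bound in total variation.

\begin{lem}\label{lem_tv}
Assume \ref{H1}. Let $\mu=e^{-V}dx$ with $V\in C^2$ and $\nabla^2V\le K\Id$, and let $\nu$ have a density. For $2\le r\le4$ and $\eps>0$ set
\[
\mathcal E=\beta^2+\eps^{r/2}\int g^r\,d(\mu+\nu).
\]
Then, with a universal constant $C$,
\[
\TV(\mu,\nu)\le C\left(\frac{\tW_{2,2\eps}^2(\mu,\nu)+\mathcal E}{\eps}+\sqrt{(1+K)\mathcal E}\right).
\]
\end{lem}

We shall use that $\tW_{2,R}$ is a distance and that $\tW_{2,R}^2\le R\,\TV$. Also,
\begin{equation}\label{eq_w1}
\tW_{2,R}^2\le e_1^2+Re_2\ \text{ for all }R>0\quad\Longrightarrow\quad\tW_1\le2(e_1+e_2).
\end{equation}
To see this, integrate $\min(t,1)\le\min(t^2,R)^{1/2}+R^{-1}\min(t^2,R)$ and take $R=e_1^2/e_2$.

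In all the arguments, $\beta$ and $\beta_T$ may be replaced by larger numbers, so we assume that they are positive. Constants are universal unless stated otherwise. We start with the Lipschitz case, where the coupling is simple.

\subsection{Lipschitz coefficients -- proof of Theorem \ref{thm_lip}}

\begin{proof}[Proof of Theorem \ref{thm_lip}]
Let $Y$ be a weak solution on $[0,T]$ with marginals $\nu$. Take an independent $X_0\sim\mu$ and solve
\[
dX_t=a(X_t)\,dt-4L^2(X_t-Y_t)\,dt+\sqrt{2\tau(X_t)}\,d\widetilde B_t .
\]
By It\^o's formula, $Z=X-Y$ satisfies $\frac{d}{dt}\E|Z_t|^2\le-L^2\E|Z_t|^2+5\beta^2$. Hence, as $T\to\infty$,
\[
\int_0^T\E|Z_t|^2dt\le5L^{-2}\beta^2T+O(1).
\]
Let $\QQ$ be the law on $[0,T]$ of the uncontrolled solution started from $\mu$, which is unique. Since $\tau\ge\Id$, Girsanov's theorem bounds the relative entropy $\mathrm{Ent}$ of $\Law X$ with respect to $\QQ$:
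\[
\mathrm{Ent}\le4L^4\int_0^T\E|Z_t|^2dt\le20L^2\beta^2T+O(1).
\]

Let $|F|\le1$ with $\int F\,d\mu=0$, and let $\lambda>0$. By Lemma \ref{lem_gap}, the uncontrolled semigroup has norm at most $e^{-t/C_P}$ on centered functions. For $f$ of norm one in the domain of its generator in $L^2(\mu)$, this gives
\[
\int f(\LL+\lambda F)f\,d\mu\le-\frac{\Var_\mu(f)}{C_P}+2\lambda\sqrt{\Var_\mu(f)}\le C_P\lambda^2 .
\]
As in \cite{Wu}, the Feynman--Kac formula yields $\E_\QQ\exp(\lambda\int_0^TF(X_t)dt)\le e^{C_P\lambda^2T}$. The entropy inequality, optimized in $\lambda$, then gives
\[
\frac1T\int_0^T\E F(X_t)\,dt\le2\sqrt{C_P\,\mathrm{Ent}/T}.
\]

So the time average of the marginals of $X$ is within $CL\sqrt{C_P}\,\beta+o(1)$ of $\mu$ in total variation. It is also within $C\beta/L+o(1)$ of $\nu$ in $W_2$. Letting $T\to\infty$, we get
\[
\tW_{2,R}^2(\mu,\nu)\le C\big(L^{-2}\beta^2+RL\sqrt{C_P}\,\beta\big).
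\]
We conclude by Lemma \ref{lem_tv} with $g\equiv L$, $r=4$ and $\eps=\beta/L^2$.
\end{proof}

\subsection{The controlled coupling -- proof of Theorem \ref{thm_path}}\label{sec_coupling}

Let $X$ and $Y$ be as in Theorem \ref{thm_path}, but with any $r>2$. Since uniqueness is not known, we cannot simply solve a controlled equation. Instead we keep the given solution $X$, change the probability measure, and rebuild a sampled version of $Y$ on the same space.

\paragraph{Sampling $Y$.} For a partition $0=t_0<t_1<\cdots$ of $[0,T]$, let $\xi_t=Y_{t_k}$ on $[t_k,t_{k+1})$. By Doob's lemma on shifted grids, there are partitions with mesh tending to zero such that
\[
f(\xi_t)\mathbf 1_{t\ge t_1}\to f(Y_t)\quad\text{in }L^2(dt\otimes d\PP),\qquad f=b,\ \sqrt\sigma,\ \delta,\ g^{r/2}.
\]
Define
\begin{equation}\label{eq_euler}
Y'_t=Y_0+\int_{t_1}^{t\vee t_1}b(\xi_s)\,ds+\int_{t_1}^{t\vee t_1}\sqrt{2\sigma(\xi_s)}\,d\widetilde B_s .
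\end{equation}
Along these partitions, $Y'-Y$ and $Y'-\xi$ tend to zero uniformly on $[0,T]$, in probability.

The increments of $\widetilde B$ after $t_k$ are independent of the past. Using regular conditional laws, we can therefore write
\[
(\widetilde B,\xi)\overset{\text{law}}{=}\big(\widetilde B,\Xi(\widetilde B,Y_0,U)\big).
\]
Here $U$ is an independent sequence of uniform variables, and the value of $\Xi$ on $[t_k,t_{k+1})$ depends on $\widetilde B$ only through its restriction to $[0,t_k]$.

\paragraph{The construction.} Let $\QQ$ be the probability under which $(X,B)$ is given. Add to its initial $\sigma$-field a sequence $U$ as above, independent of everything else. Fix $\Lambda\ge1$ and $\eta\in(0,1)$. Interval by interval, define
\[
\widetilde B_t=B_t-\int_0^t\theta_s\,ds,\qquad \xi=\Xi(\widetilde B,X_0,U),
\]
and define $Y'$ by \eqref{eq_euler} with $Y_0=X_0$. The control is
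\[
\theta_t=-18\,\gamma_t\,(2\tau(X_t))^{-1/2}(X_t-\xi_t)\,\mathbf 1_{t_1\le t<S},
\]
where
\[
\bar g_t=g(X_t)+g(\xi_t),\qquad\gamma_t=\min(\bar g_t^2,\Lambda),\qquad\omega_t=\bar g_t^2\,\mathbf 1_{\bar g_t^2>\Lambda}.
\]
Let $D$ be the stochastic exponential of $\int\langle\theta,dB\rangle$. The time $S$ is the first time at which one of the following happens, with $S=\infty$ if none happens by time $T$:
\begin{enumerate}[label=(\alph*)]
\item $D_t\notin(1/2,2)$;
\item $\int_{t_1}^t\omega_s\,ds\ge1/16$;
\item $|Y_t'-\xi_t|\ge\eta$; or $\int_{t_1}^t(\bar g_s^2+|a(X_s)|+|a(\xi_s)|)\,ds\ge\eta^{-1/2}$; or $t\le t_1$ and $|X_t-X_0|\ge\eta$.
\end{enumerate}
There is no circularity, because the value of $\xi$ on each interval is known at the start of that interval.

The martingale $D$ is bounded, so $\PP:=D_T\,\QQ$ is a probability, and
\begin{equation}\label{eq_dom}
\tfrac12\QQ\le\PP\le2\QQ .
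\end{equation}
Under $\PP$, the process $\widetilde B$ is a Brownian motion independent of $(X_0,U)$. Thus $(\xi,Y')$ has the same law as in the previous paragraph.

We write $o(1)$ for a quantity that vanishes when first the mesh and then $\eta$ tend to zero, with $T$ and $\Lambda$ fixed. By \eqref{eq_dom},
\begin{equation}\label{eq_gr}
\E_\PP\int_{t_1}^T\bar g_t^r\,dt\le2^rG_T^r+o(1).
\end{equation}
The three events in (c) have probability $o(1)$; for the second one, recall that $|a|\le|b|+\delta$. Since $\omega\le\Lambda^{1-r/2}\bar g^r$, Markov's inequality handles (b), and we obtain
\begin{equation}\label{eq_stop}
\PP(S\le T)\le2\,\QQ\Big(\sup_t|D_t-1|\ge\tfrac12\Big)+2^{r+4}\Lambda^{1-r/2}G_T^r+o(1).
\end{equation}

Set $Z=X-Y'$. Since $\tau\ge\Id$, we have $|\theta_t|\le18\gamma_t(|Z_t|+\eta)$. The Burkholder--Davis--Gundy inequality and \eqref{eq_dom} give, for $1\le s\le2$ and $t\le t'$,
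\begin{equation}\label{eq_bdg}
\Big\|\sup_{[t,t']}|D-D_t|\Big\|_{L^s(\QQ)}\le C\,\Big\|\Big(\int_t^{t'}|\theta|^2\Big)^{1/2}\Big\|_{L^s(\PP)} .
\end{equation}

\begin{lem}\label{lem_Z}
With the convention that a supremum over the empty set is zero,
\[
\E_\PP\sup_{t\le T,\ t<S}|Z_t|^2\le C\beta_T^2+o(1).
\]
If all the marginals of $Y$ equal $\nu$, then for every integer $j\le T-1$,
\[
\E_\PP\sup_{j\le t\le j+1,\ t<S}|Z_t|^2\le C\beta^2+o(1).
\]
\end{lem}

\begin{proof}
Up to time $t_1\wedge S$ we have $|Z|\le\eta$. For $t_1\le t<S$, put $\zeta=X-\xi$, so that $|\zeta-Z|\le\eta$. Put also $\delta_t=\delta(\xi_t)$ and $\Delta=\|\sqrt{\tau(X)}-\sqrt{\sigma(\xi)}\|$. Under $\PP$,
\[
d|Z|^2=\big(2\langle Z,a(X)-b(\xi)\rangle-36\gamma\langle Z,\zeta\rangle+2\Delta^2\big)\,dt+dN,
\]
where $N$ is a local martingale with $d\langle N\rangle\le8|Z|^2\Delta^2dt$. By \ref{H1},
\begin{align*}
2\langle Z,a(X)-b(\xi)\rangle&\le2\bar g^2|\zeta|^2+2\eta|a(X)-a(\xi)|+|Z|^2+\delta_t^2,\\
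3\Delta^2&\le6\bar g^2|\zeta|^2+6\delta_t^2 .
\end{align*}
We also have $|\zeta|^2\le2|Z|^2+2\eta^2$, $2\langle Z,\zeta\rangle\ge|Z|^2-\eta^2$, $\bar g^2\le\gamma+\omega$ and $\gamma\ge1$. Therefore
\[
d|Z|^2\le\big((16\omega-1)|Z|^2-\Delta^2+7\delta_t^2+e_t\big)\,dt+dN,
\]
where $e_t=34\eta^2\bar g^2+2\eta|a(X)-a(\xi)|$. By (c), the integral of $e$ up to $S\wedge T$ is at most $C\eta^{1/2}$.

By (b), the weight $\Pi_t=\exp(-16\int_{t_1}^t\omega)$ stays in $[e^{-1},1]$ before $S$, and
\begin{equation}\label{eq_ito}
d(\Pi|Z|^2)+\Pi\,(|Z|^2+\Delta^2)\,dt\le(7\delta_t^2+e_t)\,dt+\Pi\,dN .
\end{equation}
Fix $t_1\le t\le t'\le T$, work on the event $\{t<S\}$, and let
\[
m=\E_\PP\big[|Z_t|^2;\,t<S\big]+\E_\PP\int_t^{t'}\delta_s^2\,ds+\eta^{1/2}.
\]
After localization, taking expectations in \eqref{eq_ito} gives $\E_\PP\int_t^{t'\wedge S}\Delta^2\le Cm$. Let $Z^*$ be the supremum of $|Z|$ over $[t,t']\cap[0,S)$. The Burkholder--Davis--Gundy inequality gives
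\[
\E_\PP(Z^*)^2\le Cm+C\,\E_\PP\Big[Z^*\Big(\int_t^{t'\wedge S}\Delta^2\Big)^{1/2}\Big],
\]
and hence $\E_\PP(Z^*)^2\le Cm$. The choice $t=t_1$, $t'=T$ proves the first claim.

If the marginals of $Y$ equal $\nu$, then $\E_\PP\delta_t^2\le\beta^2$ for all $t\ge t_1$. Multiplying \eqref{eq_ito} by $e^t$ and integrating shows that $\E_\PP[|Z_t|^2;\,t<S]\le C\beta^2+o(1)$ for all $t\le T$. The choice $t=j\vee t_1$, $t'=j+1$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_path}]
Take $\Lambda=G_T^2\beta_T^{-4/r}$. If $\Lambda<1$, then $G_T^2\beta_T^{2-4/r}\ge G_T^r\ge1$ and there is nothing to prove. So assume $\Lambda\ge1$.

Since $r\le4$, we have $\gamma^2\le\Lambda^{2-r/2}\bar g^r$. By \eqref{eq_bdg}, the Cauchy--Schwarz inequality, Lemma \ref{lem_Z} and \eqref{eq_gr},
\[
\E_\QQ\sup_t|D_t-1|\le C\beta_T\,\Lambda^{1-r/4}G_T^{r/2}+o(1)=C\,G_T^2\beta_T^{2-4/r}+o(1).
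\]
This bounds the total variation distance between the laws of $X$ under $\PP$ and under $\QQ$. Moreover $\Lambda^{1-r/2}G_T^r=G_T^2\beta_T^{2-4/r}$, so by \eqref{eq_stop} the same bound holds for $\PP(S\le T)$. Finally,
\[
\tW_{2,R}^2(\Law_\PP X,\Law_\PP Y')\le\E_\PP\sup_{t\le T,\ t<S}|Z_t|^2+R\,\PP(S\le T),
\]
and $\Law_\PP Y'$ converges weakly to $\Law Y$. The triangle inequality gives the first claim, and \eqref{eq_w1} gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

In this subsection, the constants $C,c>0$ may depend on the parameters listed in the theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $T$ be a positive integer and let $Y$ be a weak solution with marginals $\nu$. Let $\QQ_\mu$ be the law of the solution given by \ref{H3}, and put $\QQ=h(X_0)\QQ_\mu$. Under $\QQ$, the process $X$ is a weak solution with initial law $\nu$. By H\"older's inequality, both $\E_\QQ g(X_t)^r$ and $\int g^rd\nu$ are at most $\|h\|_{L^p(\mu)}\|g\|_{L^{rq}(\mu)}^r$. Hence $G_T^r\le CT$, and $\beta_T^2\le T\beta^2$.

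Let $|F|\le1$ with $\int F\,d\mu=0$. The martingale $F_t=\E_\QQ[F(X_T)\mid\mathcal F_t]$ is the same as under $\QQ_\mu$, and it is bounded by $1$. For $k\ge2$, \ref{H3} therefore gives
\begin{equation}\label{eq_mix}
\|F_t\|_{L^k(\QQ)}\le\|h\|_{L^p(\mu)}^{1/k}\,\|F_t\|_{L^{kq}(\QQ_\mu)}\le Ce^{-2\kappa(T-t)/(kq)} .
\end{equation}
In particular $\TV(\Law_\QQ X_T,\mu)\le Ce^{-cT}$. We choose $T\le C\ln(2/\beta)$ so that this distance is at most $\beta$.

\medskip\noindent\emph{The case $2<r\le4$.} Theorem \ref{thm_path} and the triangle inequality give
\begin{equation}\label{eq_low}
\tW_{2,R}^2(\mu,\nu)\le C\ln(2/\beta)\,\big(\beta^2+R\beta^{2-4/r}\big)\qquad\text{for all }R>0.
\end{equation}
The bound on $\tW_1$ follows from \eqref{eq_w1}. For the bound in total variation, apply Lemma \ref{lem_tv} with $\eps=\beta^{4/r}$, for which $\mathcal E\le C\beta^2$.

\medskip\noindent\emph{The case $r>4$.} To avoid the logarithm, we use the fact that the effect of an early control is erased by mixing. Apply the construction of Section \ref{sec_coupling}, and define $s\in(1,2)$ by $1/s=1/2+2/r$.

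Since $r/4\ge1$ and $\gamma\le\bar g^2$, Jensen's inequality and \eqref{eq_dom} show that the norm of $(\int_j^{j+1}\gamma^2)^{1/2}$ in $L^{r/2}(\PP)$ is at most $C$, uniformly in $j$ and $\Lambda$. By H\"older's inequality and Lemma \ref{lem_Z},
\begin{equation}\label{eq_unit}
\Big\|\Big(\int_j^{j+1}|\theta|^2\Big)^{1/2}\Big\|_{L^s(\PP)}\le C\beta+o(1).
\end{equation}
Since $t\mapsto t^{s/2}$ is subadditive, \eqref{eq_bdg} gives
\[
\E_\QQ\sup_t|D_t-1|^s\le CT\beta^s+o(1)\le C\beta+o(1).
\]
The last inequality uses $s>1$. Taking $\Lambda$ large in \eqref{eq_stop}, we get $\PP(S\le T)\le C\beta+o(1)$. Lemma \ref{lem_Z} with $j=T-1$ then yields
\[
\tW_{2,R}^2(\Law_\PP X_T,\nu)\le C(\beta^2+R\beta)+o(1).
\]

It remains to compare $\Law_\PP X_T$ with $\mu$. Since $\tau$ is invertible, $B$ is adapted to the filtration of $X$. So the filtration of the construction is that of $X$, enlarged by the independent sequence $U$. For $F$ as above,
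\[
\E_\PP F(X_T)=\E_\QQ F_0+\sum_{j=0}^{T-1}\E_\QQ\big[(D_{j+1}-D_j)\,F_{j+1}\big].
\]
Apply \eqref{eq_bdg} and \eqref{eq_unit} to the first factor, and \eqref{eq_mix} to the second with $k=s/(s-1)$. This gives
\[
|\E_\PP F(X_T)|\le C\beta+\big(C\beta+o(1)\big)\sum_{j=0}^{T-1}e^{-c(T-j-1)}\le C\beta+o(1).
\]
Hence $\TV(\Law_\PP X_T,\mu)\le C\beta+o(1)$, and
\[
\tW_{2,R}^2(\mu,\nu)\le C(\beta^2+R\beta)\qquad\text{for all }R>0.
\]
We conclude by \eqref{eq_w1}, and by Lemma \ref{lem_tv} with the exponent $4$ and $\eps=\beta$.
\end{proof}

\subsection{From transport to total variation -- proof of Lemma \ref{lem_tv}}\label{sec_tv}

For semiconvex or semiconcave functions, $\nabla^2f$ denotes the almost everywhere Hessian of Alexandrov.

\begin{lem}\label{lem_test}
Let $\rho$ be a probability measure with a density. Let $\mathcal Af=\langle\Sigma,\nabla^2f\rangle+\langle c,\nabla f\rangle$, with $\Sigma\ge0$ and $\Sigma,c\in L^1(\rho)$, and suppose that $\int\mathcal Af\,d\rho=0$ for all $f\in C_c^\infty$. If $f$ is Lipschitz and semiconvex, then $\mathcal Af\in L^1(\rho)$ and $\int\mathcal Af\,d\rho\le0$.
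\end{lem}

\begin{proof}
By a cutoff, the identity extends to smooth functions with bounded gradient and Hessian, and so to the mollifications of $f$. Their gradients are uniformly bounded, their Hessians are uniformly bounded from below, and both converge almost everywhere. Apply Fatou's lemma.
\end{proof}

Write $\LL=\LL_0+\LL'$, where $\LL_0=\Delta-\langle\nabla V,\nabla\rangle$. Both operators leave $\mu$ invariant, and the diffusion matrix of $\LL'$ is $\tau-\Id\ge0$. Lemma \ref{lem_test} applies to each of them. So, for $f$ Lipschitz and semiconvex,
\begin{equation}\label{eq_sing}
\mathfrak s(f):=-\int\LL_0f\,d\mu\ge0,\qquad\int\LL f\,d\mu\le-\mathfrak s(f).
\end{equation}
The quantity $\mathfrak s(f)$ accounts for the singular part of the Laplacian of $f$.

\begin{proof}[Proof of Lemma \ref{lem_tv}]
We may assume $\mathcal E<\infty$. We construct a map $\Psi$ such that $\Psi_\#\mu$ is close to both $\mu$ and $\nu$ in total variation.

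\paragraph{Step 1: the potentials.} Let $c(x,y)=|x-y|^2/(2\eps)$ and $A(t)=\int_0^te^{-s^2/2}ds$. On $[0,1]$ we have $1/2\le A'\le1$ and $A''(t)=-tA'(t)$. Maximize
\[
J(u,v)=\int A(u)\,d\nu-\int A(v)\,d\mu
\]
over the convex set of continuous functions $u,v:\R^d\to[0,1]$ with $u(x)-v(y)\le c(x,y)$.

The value of $J$ does not decrease if we replace $u$ by $\min(1,\inf_y(v(y)+c(\cdot,y)))$, and then $v$ by $\max(0,\sup_x(u(x)-c(x,\cdot)))$. These functions are uniformly Lipschitz. Hence there is a Lipschitz maximizer $(u,v)$, with $u$ semiconcave and with $\eps v+|\cdot|^2/2$ convex.

By convexity of the constraints, $(u,v)$ also maximizes the linear functional $\int\tilde u\,d\bar\nu-\int\tilde v\,d\bar\mu$, where $\bar\nu=A'(u)\nu$ and $\bar\mu=A'(v)\mu$. By the duality for partial transport \cite{CM}, this maximum equals
\[
\min\Big\{\int c\,d\pi+(\bar\nu-\pi_1)(\R^d)\ :\ \pi\ge0,\ \pi_1\le\bar\nu,\ \pi_2\le\bar\mu\Big\},
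\]
where $\pi_1,\pi_2$ are the marginals of $\pi$. This is Kantorovich duality after adding a cemetery point. For a minimizer $\pi$, equality of the two values means that
\begin{equation}\label{eq_slack}
u(x)-v(y)=c(x,y)\ \ \pi\text{-a.e.},\qquad\pi_1=\bar\nu\text{ on }\{u<1\},\qquad\pi_2=\bar\mu\text{ on }\{v>0\}.
\end{equation}

Both marginals have densities. So for $\pi$-almost every $(x,y)$, the function $u(x)-v(y)-c(x,y)$ is twice differentiable at $(x,y)$ and maximal there. Put
\[
z=x-y,\qquad\psi=\eps v,\qquad H=\nabla^2\psi(y),\qquad M=\Id+H .
\]
The first and second order conditions at the maximum are
\begin{equation}\label{eq_contact}
\eps\nabla u(x)=\nabla\psi(y)=z,\qquad M>0,\qquad\eps\nabla^2u(x)\le\Id-M^{-1}.
\end{equation}
For the last two, minimize over $e'$ in $\eps\langle\nabla^2u(x)e,e\rangle\le\langle He',e'\rangle+|e-e'|^2$. In particular $x=\Psi(y)$, where $\Psi=\mathrm{id}+\nabla\psi$. Also $|z|^2\le2\eps$.

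\paragraph{Step 2: the Hessian of $\psi$ is small.} Lemma \ref{lem_test} gives $\int\widetilde\LL A(u)\,d\nu\ge0$. The function $A(v)-v/2$ is a smooth increasing function of $v$, so it is semiconvex. By \eqref{eq_sing},
\[
\int\LL A(v)\,d\mu\le-\mathfrak s(A(v))\le-\tfrac12\mathfrak s(v).
\]
The derivatives of $u$ vanish almost everywhere on $\{u=1\}$, and those of $v$ on $\{v=0\}$. By \eqref{eq_slack}, both integrals can therefore be written against $\pi$. In what follows, $u,b,\sigma,\delta$ are evaluated at $x$, and $v,a,\tau$ at $y$. We obtain
\begin{equation}\label{eq_two}
\tfrac12\mathfrak s(\psi)\le\int\Big[\eps\big(\widetilde\LL u-\LL v\big)+\frac{v\,|\sqrt\tau z|^2-u\,|\sqrt\sigma z|^2}{\eps}\Big]d\pi .
\end{equation}

Let
\[
\Delta=\|\sqrt\sigma-\sqrt\tau\|\le\delta+\bar g|z|,\qquad\Gamma=\sqrt\sigma\,M^{-1/2}-\sqrt\tau\,M^{1/2}.
\]
By \eqref{eq_contact} and \ref{H1},
\begin{align*}
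\eps\big(\widetilde\LL u-\LL v\big)&\le\langle\sigma,\Id-M^{-1}\rangle+\langle\tau,\Id-M\rangle+\langle b-a,z\rangle\\
&\le\Delta^2-\|\Gamma\|^2+\delta|z|+\bar g^2|z|^2 .
\end{align*}
The second term in \eqref{eq_two} is the gain from the function $A$. We have $u-v=|z|^2/(2\eps)$, $0\le u\le1$ and $|\sqrt\sigma z|^2\ge|\sqrt\tau z|^2-2\Delta|z||\sqrt\tau z|$. Using also $\tau\ge\Id$, this term is at most
\[
-\frac{|z|^2|\sqrt\tau z|^2}{2\eps^2}+\frac{2\Delta|z||\sqrt\tau z|}{\eps}\le-\frac{|z|^4}{4\eps^2}+4\Delta^2 .
\]
Since $\bar g\ge1$ and $\pi_1\le\nu$, we arrive at
\[
\mathfrak s(\psi)+\int\Big(\|\Gamma\|^2+\Delta^2+|z|^2+\frac{|z|^4}{\eps^2}\Big)d\pi\le C\beta^2+C\int\bar g^2|z|^2\,d\pi .
\]
For any $\lambda>0$,
\[
\bar g^2|z|^2\le\lambda\frac{|z|^4}{\eps^2}+C_\lambda(\eps\bar g^2)^{r/2}.
\]
Indeed, use Young's inequality if $\eps\bar g^2\le1$, and $|z|^2\le2\eps$ otherwise. Take $\lambda$ small, and recall that $\pi_1\le\nu$ and $\pi_2\le\mu$. We get
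\begin{equation}\label{eq_energy}
\mathfrak s(\psi)+\int\big(\|\Gamma\|^2+\Delta^2+|z|^2\big)\,d\pi\le C\mathcal E .
\end{equation}

Let $\lambda_i\ge-1$ be the eigenvalues of $H$, with orthonormal eigenvectors $e_i$, and put
\[
\mathcal H=\sum_i\frac{\lambda_i^2}{2+\lambda_i}.
\]
The identity $\lambda_i\sqrt\tau e_i=(\sqrt\sigma-\sqrt\tau)e_i-\sqrt{1+\lambda_i}\,\Gamma e_i$ and the bound $\tau\ge\Id$ give $\mathcal H\le2\Delta^2+2\|\Gamma\|^2$. On $\{v>0\}$ we have $\mu\le2\pi_2$. On $\{v=0\}$, both $\mathcal H$ and $\nabla\psi$ vanish almost everywhere. Thus
\begin{equation}\label{eq_hess}
\mathfrak s(\psi)+\int\big(\mathcal H+|\nabla\psi|^2\big)\,d\mu\le C\mathcal E .
\end{equation}

\paragraph{Step 3: $\Psi_\#\mu$ is close to $\mu$.} For $t\in\{1/2,1\}$, the map $\Psi_t=\mathrm{id}+t\nabla\psi$ is the gradient of a convex function. Set
\[
j_t=e^{V-V\circ\Psi_t}\det(\Id+tH).
\]
Such a map is injective on the set where its derivative exists and is invertible, and the change of variables formula holds on that set \cite[Section 4]{McC}. Hence $(\Psi_t)_\#(j_t\mu)\le\mu$, which implies
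\[
\int j_{1/2}\,d\mu\le1,\qquad\TV(\Psi_\#\mu,\mu)\le\int(1-j_1)_+\,d\mu .
\]
The quantity $\mathcal H$ does not control $\ln\det(\Id+H)$ from below, so we estimate $j_{1/2}$ first.

From $\nabla^2V\le K\Id$ and $\ln(1+t)\ge t-t^2/(1+t)$ we get
\[
-\ln j_{1/2}\le-\tfrac12\LL_0\psi+\tfrac K8|\nabla\psi|^2+\tfrac12\mathcal H .
\]
By \eqref{eq_hess}, it follows that $\int(j_{1/2}-1-\ln j_{1/2})\,d\mu\le C(1+K)\mathcal E$. Since $j-1-\ln j\ge(1-j)_+^2/2$,
\[
\int(1-j_{1/2})_+\,d\mu\le C\sqrt{(1+K)\mathcal E}.
\]

Next, $V(y+z)-2V(y+z/2)+V(y)\le K|z|^2/4$, and $(1+\lambda)/(1+\lambda/2)^2=1-\lambda^2/(2+\lambda)^2$. Therefore
\[
j_1\ge j_{1/2}^2\;e^{-K|\nabla\psi|^2/4}\prod_i\Big(1-\frac{\lambda_i^2}{(2+\lambda_i)^2}\Big).
\]
Since $2+\lambda_i\ge1$, this gives
\[
(1-j_1)_+\le2(1-j_{1/2})_++\tfrac K4|\nabla\psi|^2+\mathcal H .
\]
We integrate, and use that a total variation distance is at most $1$, to obtain
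\begin{equation}\label{eq_step3}
\TV(\Psi_\#\mu,\mu)\le C\sqrt{(1+K)\mathcal E}.
\end{equation}

\paragraph{Step 4: $\Psi_\#\mu$ is close to $\nu$.} Let $\nu'=\pi_1/A'(u)\le\nu$ and $\mu'=\pi_2/A'(v)\le\mu$. Write $|\cdot|$ for the total mass of a signed measure. Since $x=\Psi(y)$ under $\pi$, \eqref{eq_energy} gives
\[
|\nu'-\Psi_\#\mu'|\le\int\Big|\frac1{A'(u(x))}-\frac1{A'(v(y))}\Big|\,d\pi\le\frac C\eps\int|z|^2d\pi\le\frac{C\mathcal E}\eps .
\]
The function $A/A'$ is increasing, and $u(x)\ge v(y)$ under $\pi$. By \eqref{eq_slack},
\[
J(u,v)=A(1)\,|\nu-\nu'|+\int\Big(\frac A{A'}(u(x))-\frac A{A'}(v(y))\Big)d\pi\ge\tfrac12|\nu-\nu'| .
\]
On the other hand, $A(u(x))-A(v(y))\le\min(1,c(x,y))$ for all $x,y$. Hence
\[
J(u,v)\le\frac{\tW_{2,2\eps}^2(\mu,\nu)}{2\eps}.
\]
Comparing total masses gives $|\mu-\mu'|\le|\nu-\nu'|+|\nu'-\Psi_\#\mu'|$. Altogether,
\[
\TV(\nu,\Psi_\#\mu)\le C\,\frac{\tW_{2,2\eps}^2(\mu,\nu)+\mathcal E}{\eps}.
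\]
Together with \eqref{eq_step3}, this proves the lemma.
\end{proof}

\subsection{Optimality -- proof of Proposition \ref{prop_sharp}}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
We cut a narrow notch in the tail of an exponential density, and perturb the diffusion coefficient inside the notch. Constants depend only on $r$. For small $\ell>0$ put
\[
k=r/2\in(1,2],\qquad m=\ell^{1-1/k},\qquad x_0=(r-2)\ln(1/\ell),
\]
\[
n(x)=\Big(\frac{x^2+\ell^2}{x^2+m^2}\Big)^{k/2},\qquad U(x)=\sqrt{1+(x-x_0)^2}.
\]
Let $\mu$ have density $\rho$ proportional to $ne^{-U}$, and take $\tau=1$ and $a=b=\rho'/\rho$. Since $(\ell/m)^k=\ell$,
\begin{equation}\label{eq_notch}
n\le\min\big(1,\ \ell\,(1+x^2/\ell^2)^{k/2}\big),\qquad\frac1n\le1+\frac1\ell\,(1+x^2/\ell^2)^{-k/2}.
\end{equation}
Moreover $n\ge1/2$ outside $[-1,1]$. So the normalizing constant is of order one, and $\rho$ is comparable to $\ell^{r-2}n$ on $[-1,1]$.

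\emph{Assumption \ref{H3}.} Because $k>1$, the integral of $1/n$ over any unit interval is bounded. Hence
\[
\sup_{x>x_0}\mu((x,\infty))\int_{x_0}^x\frac1\rho\le C,\qquad\sup_{x<x_0}\mu((-\infty,x))\int_x^{x_0}\frac1\rho\le C .
\]
By Muckenhoupt's criterion \cite[Section 4.5]{BGL}, $C_P$ is at most four times the larger of these two quantities. Lemma \ref{lem_gap} then gives \ref{H3}.

\emph{Assumption \ref{H1}.} We have
\[
a(x)=\frac{kx}{x^2+\ell^2}-\frac{kx}{x^2+m^2}-U'(x).
\]
The function $U$ is convex, $m>\ell$, and for any $l>0$,
\[
\Big|\frac x{x^2+l^2}-\frac y{y^2+l^2}\Big|\le\frac{|x-y|}{\sqrt{x^2+l^2}\sqrt{y^2+l^2}} .
\]
So \ref{H1} holds with $g(x)=1+(x^2+\ell^2)^{-1/2}$. By \eqref{eq_notch},
\[
\int g^rd\mu\le C+C\int_\R(1+t^2)^{-k/2}dt\le C .
\]

\emph{The perturbation.} Let $\sigma(x)=1+\chi(x/\ell)$, where $0\le\chi\le1$ is smooth, nonzero and supported in $(1,2)$. The second diffusion has the invariant measure $\nu=h\mu$, with
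\[
h(x)=\frac{c_\ell}{\sigma(x)}\exp\int_x^\infty a\,\frac{\sigma-1}\sigma .
\]
As $\ell\to0$, the integral over $\R$ tends to
\[
I=k\int\frac t{1+t^2}\,\frac{\chi(t)}{1+\chi(t)}\,dt>0 .
\]
Also $c_\ell\to1$, since $\mu((-\infty,2\ell))\to0$. Thus $h$ is uniformly bounded, which gives \ref{H2}, and on $(-\infty,0)$ it is a constant that tends to $e^I$.

Testing against $\min(1,\max(-x,0))$ gives $\tW_1(\mu,\nu)\ge c\,\ell^{r-2}$. On the other hand, $\beta^2\le\nu((\ell,2\ell))\le C\ell^r$ by \eqref{eq_notch}. The claim follows.
\end{proof}

\section{Proof of the application to Stein kernels}

Write $\tau=\tau_\mu$, and let $u=\varphi^*$ be the Legendre transform of the moment map, so that $\nabla^2u=\tau^{-1}$. Under the assumptions of Theorem \ref{thm_stein}, $\varphi$ is $C^2$ and
\[
\alpha\Id\le\nabla^2\varphi\le\alpha^{-1}\Id;
\]
see \cite{Kla} and \cite[Proposition 4.4]{FM}. The Monge--Amp\`ere equation reads
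\begin{equation}\label{eq_MA}
\ln\det\tau(x)=V(x)-\varphi(\nabla u(x)).
\end{equation}

We need a small extension of Lemma \ref{lem_test}. If $c\in L^2(\rho)$, its inequality also holds for every convex $f$ that is finite near $\rho$-almost every point and has $\nabla f\in L^2(\rho)$. To see this, apply it to $f_n=\inf_{x'}(f(x')+n|\cdot-x'|)$. We have $|\nabla f_n|\le|\nabla f|$, and the first two derivatives of $f_n$ agree with those of $f$ almost everywhere on $\{|\nabla f|\le n\}$. Fatou's lemma gives the claim.

\begin{proof}[Proof of Theorem \ref{thm_stein}]
We may assume that $\|\sqrt\sigma-\sqrt\tau\|_{L^2(\nu)}$ is finite, so that $\sigma\in L^1(\nu)$. Let $\nabla w$ be the Brenier map from $\nu$ to $e^{-\varphi}dx$. For $x\sim\nu$ put
\[
\xi=\nabla w(x),\qquad y=\nabla\varphi(\xi),\qquad M=\nabla^2w(x).
\]
Then $y\sim\mu$. Almost surely $M>0$, $\nabla w^*(\xi)=x$ and $\nabla^2w^*(\xi)=M^{-1}$ \cite{McC}.

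Integrating the vector field $\nabla f\circ\nabla u$ by parts against $\mu$ shows that $e^{-\varphi}dx$ is invariant for
\[
f\mapsto\langle(\nabla^2\varphi)^{-1},\nabla^2f\rangle-\langle\nabla V\circ\nabla\varphi,\nabla f\rangle .
\]
Test this operator with $w^*$, and test the Stein identity for $\nu$ with $w$. This gives
\[
\E\langle\tau(y)^{-1},M^{-1}\rangle\le\E\langle\nabla V(y),x\rangle,\qquad\E\langle\sigma(x),M\rangle\le\E\langle x,\xi\rangle .
\]
Since $u$ has a bounded Hessian, a cutoff argument gives $\E\langle\sigma(x),\tau(x)^{-1}\rangle=\E\langle x,\nabla u(x)\rangle$. Also $\E\langle\nabla V(y),y\rangle=d$.

Define
\[
\Theta=\tau(x)^{-1/2}\sqrt{\sigma(x)},\qquad N=\big(\tau(x)^{1/2}\tau(y)^{-1}\tau(x)^{1/2}\big)^{1/2},\qquad M'=\tau(x)^{1/2}M\tau(x)^{1/2}.
\]
Then $\langle\sigma(x),\tau(x)^{-1}\rangle=\|\Theta\|^2$, and
\[
\langle\sigma(x),M\rangle+\langle\tau(y)^{-1},M^{-1}\rangle=\|M'^{1/2}\Theta\|^2+\|M'^{-1/2}N\|^2\ge2\langle\Theta,N\rangle .
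\]
Combining the four relations above,
\[
\E\big[2\langle\Theta,N\rangle-\|\Theta\|^2-d\big]\le\E\big[\langle x,\xi-\nabla u(x)\rangle+\langle\nabla V(y),x-y\rangle\big].
\]
Now $x=\nabla\varphi(\nabla u(x))$ and $\xi=\nabla u(y)$. By the convexity of $\varphi$, the uniform convexity of $V$ and \eqref{eq_MA}, the integrand on the right is at most
\[
\varphi(\xi)-\varphi(\nabla u(x))+V(x)-V(y)-\frac\alpha2|x-y|^2=2\ln\det N-\frac\alpha2|x-y|^2 .
\]
Rearranging, we obtain
\[
\frac\alpha2\E|x-y|^2\le\E\Big[\|\Theta-\Id\|^2-2\langle\Theta-\Id,N-\Id\rangle-2\big(\Tr(N-\Id)-\ln\det N\big)\Big].
\]

The eigenvalues of $N$ lie in $(0,1/\alpha]$, and on this interval $t-1-\ln t\ge\alpha(t-1)^2/2$. So the last term is at most $-\alpha\|N-\Id\|^2$, and it absorbs the cross term. This is the point at which the Monge--Amp\`ere equation replaces any regularity of $\tau$. We are left with
\[
\frac\alpha2W_2^2(\mu,\nu)\le\Big(1+\frac1\alpha\Big)\E\|\Theta-\Id\|^2\le\frac2{\alpha^2}\big\|\sqrt\sigma-\sqrt\tau\big\|_{L^2(\nu)}^2,
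\]
which is the first inequality.

For the second, let $E=\sqrt\sigma-\sqrt\tau$. Then $\sigma-\tau=\sqrt\sigma E+E\sqrt\tau$, so $\langle E,\sigma-\tau\rangle\ge\sqrt\alpha\,\|E\|^2$. Hence $\|E\|\le\alpha^{-1/2}\|\sigma-\tau\|$.
\end{proof}

\appendix
\section{Spectral gap from a Poincar\'e inequality}

\begin{proof}[Proof of Lemma \ref{lem_gap}]
Write $\LL=\LL_0+\LL'$ as in Section \ref{sec_tv}. The Langevin diffusion generated by $\LL_0$ is conservative and reversible. Its semigroup has norm at most $e^{-t/C_P}$ on centered functions in $L^2(\mu)$. By the superposition principle, the martingale problem for $\LL'$ has a solution with all marginals equal to $\mu$.

Divide $[0,T]$ into $2^n$ equal intervals. Run the first process at double speed on the first half of each interval, and the second process at double speed on the second half. Each piece depends on the past only through its starting point. The resulting process $X^n$ has marginals $\mu$. It solves the martingale problem for $\LL+s_n(t)(\LL_0-\LL')$, where $s_n=\pm1$ alternates.

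At the grid points, $X^n$ is a Markov chain. Its transition operator is the product of the Langevin semigroup at time $2^{-n}T$ and a Markov operator preserving $\mu$. Hence, for a grid point $t$, a centered $F$ and a functional $G$ of the path up to time $t$,
\begin{equation}\label{eq_corr}
\big|\E[F(X_T^n)\,G(X^n)]\big|\le e^{-(T-t)/C_P}\,\|F\|_{L^2(\mu)}\,\|G(X^n)\|_{L^2}.
\end{equation}

Because the marginals are fixed, the drifts and diffusion matrices along $X^n$ are uniformly integrable, and the laws of $X^n$ are tight. Let $X$ be a limit point. For $f\in C_c^\infty$, approximate $\LL f$ and $(\LL_0-\LL')f$ in $L^1(\mu)$ by bounded continuous functions. The errors are uniform in $n$, again because the marginals are fixed. For a bounded continuous $\phi$, tightness implies that the time integrals of $s_n(t)\phi(X_t^n)$ tend to zero. So $X$ solves the martingale problem for $\LL$, with marginals $\mu$.

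Finally, \eqref{eq_corr} passes to the limit for bounded continuous $F$ and $G$ and for dyadic $t/T$. By density, and by letting dyadic times decrease to a given $t$, we obtain \ref{H3}.
\end{proof}

\end{document}
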